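\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\1}{\mathbf{1}}

\title{$L_p$ compression, random lamps, and dyadic chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Naor and Peres that, for $1\le p<\infty$, the $L_p$ compression exponent equals $\max\{\frac1p,\frac12\}$ for $\Z\wr H$ when $H$ has polynomial growth of degree at least $2$, equals $\max\{\frac{p}{2p-1},\frac23\}$ for $\Z\wr\Z$, and equals $\max\{\frac{p+1}{2p},\frac34\}$ for the zero section of $\Z\wr\Z$. One telescoping sum of martingales replaces the use of Markov type, amenability, speed of random walks and stable laws. The failure of Lipschitz extension from the zero section follows with no further work.
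\end{abstract}

\section{Introduction}

Fix $p\in[1,\infty)$ and a metric space $(X,d)$ with integer distances, such as a finitely generated group with a word metric. We say that $F:X\to L_p$ has \emph{compression $\alpha$} if there is $c>0$ with $\|F(u)-F(v)\|_p\ge c\,d(u,v)^\alpha$ for all $u,v\in X$. Following Guentner and Kaminker~\cite{GK04}, the $L_p$ compression exponent $\alpha_p^*(X)$ is the supremum of those $\alpha\in[0,1]$ for which some Lipschitz map $X\to L_p$ has compression $\alpha$. It is \emph{attained} if the supremum is a maximum.

Wreath products are among the few natural groups for which this exponent is known and lies strictly between $0$ and $1$. Arzhantseva, Guba and Sapir~\cite{AGS06} placed $\alpha_2^*(\Z\wr\Z)$ in $[\frac12,\frac34]$, and the value $\frac23$ was found in~\cite{NP08,ANP09}; see also~\cite{Tes11}. Naor and Peres~\cite{NP11} then proved the following results. If $G,H$ are nontrivial finitely generated groups and $H$ has polynomial growth, then
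\begin{equation}\label{eq:main0}
\alpha_p^*(G\wr H)\ge\min\Big\{\frac1p,\alpha_p^*(G)\Big\}.
\end{equation}
If the degree of growth is at least $2$, then, writing $C_2$ for the group of order two,
\begin{equation}\label{eq:main1}
\alpha_p^*(\Z\wr H)=\alpha_p^*(C_2\wr H)=\max\Big\{\frac1p,\frac12\Big\}.
\end{equation}
For $\Z\wr\Z$ and its zero section $(\Z\wr\Z)_0$, which carries the induced metric,
\begin{equation}\label{eq:main2}
\alpha_p^*(\Z\wr\Z)=\max\Big\{\frac p{2p-1},\frac23\Big\},\qquad
\alpha_p^*\big((\Z\wr\Z)_0\big)=\max\Big\{\frac{p+1}{2p},\frac34\Big\}.
\end{equation}
Finally, some Lipschitz map $(\Z\wr\Z)_0\to L_2$ has no Lipschitz extension to $\Z\wr\Z$. We reprove all of these statements. The only substantial result that we quote is the standard fact that balls in a group of polynomial growth have size comparable to a power of the radius.

The main simplification is in the upper bounds. In~\cite{NP11} the upper bounds for the full groups come from Ball's notion of Markov type~\cite{Bal92,NPSS06}, applied to random walks confined to F\o lner sets. This requires estimating the speed of the walks, which for $\Z\wr\Z$ and $p<2$ are built from discrete stable laws. Brieussel and Zheng~\cite{BZ21} later computed the equivariant exponent of $G\wr\Z$ for general infinite $G$ and $p\le2$, again using Markov type and stable walks.

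To see what replaces this, let $F:\Z\wr\Z\to L_2$ be Lipschitz. Set each of $N=2^n$ consecutive lamps to $0$ or $m$ by a coin toss, and reveal the tosses in order. A toss changes $F$ by $O(m)$ if the lamplighter stands on that lamp, so by orthogonality the tosses contribute $O(m\sqrt N)$ in total. He cannot stand on every lamp at once, but we may relocate him one dyadic block at a time. At scale $2^k$ this produces $2^{n-k}$ orthogonal errors of size $O(2^k)$, and the sum over all scales is $O(N)$. So $F$ fluctuates by $O(m\sqrt N+N)$, whereas opposite configurations are at distance at least $mN$. The choice $m=\sqrt N$ gives the exponent $\frac23$. Section~\ref{sec:upper} runs this argument for every $p$ and every base group.

Cubes of lamp configurations were already used in~\cite{AGS06}, in the manner of Enflo~\cite{Enf69}, and they appear in the recent papers~\cite{GRR26,ACC26}. An argument that stays inside the zero section cannot prove the bound $\frac23$, as~\eqref{eq:main2} shows. Our addition is to move the lamplighter by Kolmogorov's dyadic chaining, a step that we have not found in earlier work on compression. The martingale estimate that we use is classical, and it also underlies the proof of Markov type in~\cite{NPSS06}. For a general base group we borrow the averaging over translates of Coulhon and Saloff-Coste~\cite{CS93}.

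The lower bounds are streamlined forms of known constructions. The map $\Psi$ of Section~\ref{sec:poly} is the multiscale map of~\cite{NP11}, with nets in place of all balls. We treat the lamplighter's destination as one more site to visit, as in the wall constructions of~\cite{CSV12} and~\cite{Li10}. This removes Assouad's theorem from the proof, and we also need no reduction to two-valued lamps. (For $H=\Z^d$ a different route, through random tree metrics, is in~\cite{BMSZ22}.) In Section~\ref{sec:zero} we keep the spatial weight used in~\cite{NP11}, but indicators of intervals take the place of the Fourier analytic construction.

The proofs give slightly more than was stated above. For $p>1$ the exponent of $(\Z\wr\Z)_0$ is attained. So is the exponent in~\eqref{eq:main1}, without the assumption in~\cite[Remark~3.2]{NP11} that $H$ embeds bi-Lipschitzly into $L_p$. Lipschitz extension fails in every $L_p$ with $1<p<\infty$. We do not revisit the results of~\cite{NP11} on random walk exponents, general targets, iterated wreath products or equivariant embeddings, none of which is needed here.

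\section{Preliminaries}\label{sec:prelim}

Throughout the paper $L_p$ is the real space $L_p[0,1]$, and
$$q=\min\{p,2\}.$$
The three exponents in~\eqref{eq:main1} and~\eqref{eq:main2} are thus $\frac1q$, $\frac q{2q-1}$ and $\frac{q+1}{2q}$. Since $L_2$ embeds isometrically into $L_p$, the corresponding embeddings need only be constructed for $p\le2$. Direct sums are $\ell_p$ sums, and a countable sum of copies of $L_p$ or $\ell_p$ embeds isometrically into $L_p$. Constants implicit in $\lesssim$ may depend on the groups, the exponents and the maps under discussion, but on nothing else.

Let $G,H$ be groups with finite symmetric generating sets and left-invariant word metrics $d_G,d_H$. We write $e$ for the identity and $|\cdot|$ for word length in either group. An element of $G\wr H$ is a pair $(f,x)$, where $f:H\to G$ is a finitely supported configuration of lamps and $x\in H$ is the position of the lamplighter. An edge of the Cayley graph either moves $x$ to a neighbor or changes $f(x)$ to a neighbor. The zero section $(G\wr H)_0$ is the set of pairs with $x=e$. Given $u=(f,x)$ and $v=(g,y)$, put
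\begin{equation}\label{eq:AR}
A(u,v)=\{z:f(z)\ne g(z)\}\cup\{y\},\qquad R(u,v)=\max_{z\in A(u,v)}d_H(x,z),
\end{equation}
and let $\tau(u,v)$ be the least length of a path in $H$ from $x$ to $y$ that visits all of $A(u,v)$. The word metric of $G\wr H$ is
\begin{equation}\label{eq:metric}
d(u,v)=\tau(u,v)+\sum_{z\in H}d_G\big(f(z),g(z)\big).
\end{equation}
Always $\tau\ge R$, and $\tau\le5R$ when $H=\Z$.

The following estimate is classical (see~\cite{BE65,Pis75}); for $p=2$ it is just orthogonality.

\begin{lem}\label{lem:mart}
Let $\xi_1,\dots,\xi_N$ be $L_p$-valued martingale differences on a finite probability space, with $\|\xi_i\|_p\le b$ everywhere. Then $\E\|\xi_1+\dots+\xi_N\|_p\lesssim N^{1/q}b$.
\end{lem}

\begin{proof}
There is $C=C(p)$ such that for all real $s,t$,
$$|s+t|^p\le|s|^p+p\,\mathrm{sign}(s)|s|^{p-1}t+C\big(|s|^{p-q}|t|^q+|t|^p\big).$$
This is Taylor's formula when $|t|\le|s|/2$, and otherwise the last term dominates. Put $M_i=\xi_1+\dots+\xi_i$ and $\sigma^p=\max_i\E\|M_i\|_p^p$. Substitute $s=M_{i-1}$ and $t=\xi_i$, integrate over $[0,1]$ and take expectations. The linear term vanishes, so by H\"older's inequality $\E\|M_i\|_p^p\le\E\|M_{i-1}\|_p^p+C(\sigma^{p-q}b^q+b^p)$. Summing gives $\sigma^p\le CN(\sigma^{p-q}b^q+b^p)$. Hence either $\sigma\le b$ or $\sigma^q\le2CNb^q$.
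\end{proof}

We will apply this to random lamps. Fix $a\in G\setminus\{e\}$ and a list $z_0,\dots,z_{N-1}\in H$, possibly with repetitions, and let $Z=\{z_0,\dots,z_{N-1}\}$. Let $f$ be uniformly distributed over the configurations with values in $\{e,a\}$ that equal $e$ off $Z$. For $0\le j\le N$ let $\E_j$ denote conditional expectation given $f(z_0),\dots,f(z_{j-1})$, so that $\E_0=\E$ and $\E_N$ is the identity. Write $f^z$ for $f$ with the lamp at $z\in Z$ switched between $e$ and $a$. Every $L_p$-valued function $Y$ of $f$ satisfies
\begin{equation}\label{eq:flip}
\|(\E_{j+1}-\E_j)Y\|_p\le\max_f\|Y(f)-Y(f^{z_j})\|_p.
\end{equation}
Indeed, $(\E_{j+1}-\E_j)Y$ vanishes if $z_j$ occurs earlier in the list, and otherwise it equals $\frac12\E_{j+1}[Y(f)-Y(f^{z_j})]$.

Next let $\bar f$ be $f$ with all the lamps of $Z$ switched. It has the same law as $f$, and $d((f,e),(\bar f,e))\ge|a||Z|$ by~\eqref{eq:metric}. So if $F:(G\wr H)_0\to L_p$ has compression $\alpha$, then
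\begin{equation}\label{eq:spread}
(|a||Z|)^\alpha\lesssim\E\|F(f,e)-F(\bar f,e)\|_p\le2\,\E\|F(f,e)-\E F(f,e)\|_p.
\end{equation}

\section{Base groups of polynomial growth}\label{sec:poly}

Our first result contains~\eqref{eq:main0} and~\eqref{eq:main1}.

\begin{thm}\label{thm:poly}
Let $G,H$ be nontrivial finitely generated groups, with $H$ of polynomial growth, and let $p\in[1,\infty)$. Then $\alpha_p^*(G\wr H)\ge\min\{\frac1p,\alpha_p^*(G)\}$. If the degree of growth is at least $2$, then $\alpha_p^*(\Z\wr H)=\alpha_p^*(C_2\wr H)=\frac1q$, and these exponents are attained when $p>1$.
\end{thm}

By~\cite{Gro81,Bas72}, polynomial growth means that there is an integer $D\ge0$, the degree, such that balls of radius $r\ge1$ in $H$ have size within constant factors of $r^D$. All of our embeddings are built on the next lemma.

\begin{lem}\label{lem:Psi}
Suppose that $H$ has polynomial growth and $\gamma\in(0,1)$. There is a Lipschitz map $\Psi:G\wr H\to\ell_p$ such that $\|\Psi(u)-\Psi(v)\|_p\gtrsim R(u,v)^\gamma$ for all $u,v$. If $\gamma\le\frac1p$, then also $\|\Psi(u)-\Psi(v)\|_p\gtrsim\tau(u,v)^\gamma$.
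\end{lem}

\begin{proof}
For $k\ge0$ take a maximal subset of $H$ with pairwise distances at least $2^k$, and let $\B_k$ be the family of open balls of radius $2^k$ around its points. These balls cover $H$ and have diameter less than $2^{k+1}$, and $\B_0$ consists of all singletons. The concentric open balls of half the radius are disjoint. Comparing volumes, we get a constant $K$, independent of $k$, such that each point of $H$ is within distance $2^k$ of at most $K$ members of $\B_k$.

Define an array indexed by the triples $(k,B,\varphi)$, where $B\in\B_k$ and $\varphi:B\to G$, by
$$\Psi(f,x)_{k,B,\varphi}=2^{-(1-\gamma)k}\min\{d_H(x,B),2^k\}\,\1_{\{f|_B=\varphi\}}.$$
Changing the lamp at $x$ has no effect on $\Psi$, because the coordinates with $x\in B$ vanish. Moving $x$ to a neighbor alters at most $K$ coordinates of scale $k$, each by at most $2^{-(1-\gamma)k}$, and these bounds are summable. Thus, after subtracting its value at the identity, $\Psi$ is a Lipschitz map into $\ell_p$.

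Fix $u=(f,x)$ and $v=(g,y)$, and let $A,R,\tau$ be as in Section~\ref{sec:prelim}. Call $B\in\B_k$ \emph{remote} if it meets $A$ and $d_H(x,B)\ge2^k$. Let $n_k$ be the number of remote balls in $\B_k$. If $B$ is remote, then the coordinate $(k,B,f|_B)$ equals $2^{\gamma k}$ at $u$. It equals $0$ at $v$, since $g|_B\ne f|_B$ or $y\in B$. Therefore
\begin{equation}\label{eq:count}
\|\Psi(u)-\Psi(v)\|_p^p\ge\sum_{k\ge0}2^{\gamma pk}n_k.
\end{equation}
Every $z\in A\setminus\{x\}$ forms a remote ball of $\B_0$, and every $z\in A$ with $d_H(x,z)\ge3\cdot2^k$ lies in a remote ball of $\B_k$. So if $R>0$, then $n_k\ge1$ for some $k$ with $2^k\ge R/6$. This proves the first assertion.

For the second we use the standard multiscale bound on tours (cf.~\cite{Ste97}). Let $W_k$ consist of $x$ and one point of $A$ from each remote ball of $\B_k$. Then $W_0=A\cup\{x\}$, and $W_k=\{x\}$ for large $k$. Moreover, every point of $A$ is within $3\cdot2^k$ of $W_k$. For each $k$, join each point of $W_k\setminus\{x\}$ to a nearest point of $W_{k+1}$. This gives a connected graph on $A\cup\{x\}$ of total length at most $6\sum_k2^kn_k$. One can visit all of its vertices, going from $x$ to $y$, using each edge at most twice. Hence $\tau\le12\sum_k2^kn_k$. If $\gamma p\le1$, then, the $n_k$ being integers, the right side of~\eqref{eq:count} is at least $\sum_k(2^kn_k)^{\gamma p}\ge(\tau/12)^{\gamma p}$.
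\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Suppose that $\gamma\in(0,1)$ satisfies $\gamma\le\frac1p$, and that $\theta:G\to L_p$ is Lipschitz with compression $\gamma$ and $\theta(e)=0$. The map $\Theta(f,x)=\bigoplus_{z\in H}\theta(f(z))$ is Lipschitz, and
$$\|\Theta(f,x)-\Theta(g,y)\|_p^p\gtrsim\sum_{z}d_G(f(z),g(z))^{\gamma p}\ge\Big(\sum_zd_G(f(z),g(z))\Big)^{\gamma p}.$$
By~\eqref{eq:metric} and Lemma~\ref{lem:Psi}, the Lipschitz map $\Psi\oplus\Theta$ has compression $\gamma$. Every positive $\gamma<\min\{\frac1p,\alpha_p^*(G)\}$ is allowed, which proves the first assertion. If $G$ is $\Z$ or $C_2$ and $1<p\le2$, then $\gamma=\frac1p$ is allowed as well. The matching upper bound is Corollary~\ref{cor:quadratic} below.
\end{proof}

\section{The zero section}\label{sec:zero}

We turn to the second identity in~\eqref{eq:main2}.

\begin{thm}\label{thm:zero}
For $p\in[1,\infty)$ we have $\alpha_p^*((\Z\wr\Z)_0)=\frac{q+1}{2q}$. The exponent is attained when $p>1$.
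\end{thm}

\begin{proof}
The upper bound is the cube argument of~\cite{AGS06}, written with martingales. Let $F:(\Z\wr\Z)_0\to L_p$ be Lipschitz with compression $\alpha$. Take the random lamps of Section~\ref{sec:prelim} with $z_j=j$ for $0\le j<N$ and $a=N$. Switching one lamp moves $(f,0)$ a distance at most $3N$. Apply~\eqref{eq:flip} and Lemma~\ref{lem:mart} to $F-\E F=\sum_j(\E_{j+1}-\E_j)F$. Together with~\eqref{eq:spread} this gives $N^{2\alpha}\lesssim N^{1+1/q}$ for all $N$, so $\alpha\le\frac{q+1}{2q}$.

For the lower bound we may assume that $p\le2$. Define $\Phi(f)\in\ell_p(\Z^2)$ by
$$\Phi(f)_{j,t}=(1+|j|)^{1-1/p}\big(\1_{\{t<f(j)\}}-\1_{\{t<0\}}\big).$$
Let $u=(f,0)$ and $v=(g,0)$ be distinct, and put $h=f-g$. Then $h$ is supported in $[-R,R]$, where $R=R(u,v)$, and $d(u,v)\ge R+\|h\|_1\ge R+1$. Hence
\begin{equation}\label{eq:Phi}
\|\Phi(f)-\Phi(g)\|_p^p=\sum_j(1+|j|)^{p-1}|h(j)|\le(1+R)^{p-1}\|h\|_1\le d(u,v)^p.
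\end{equation}
Therefore $F(f,0)=\Psi(f,0)\oplus f\oplus\Phi(f)$ is Lipschitz, where $\Psi$ comes from Lemma~\ref{lem:Psi} and $f$ is viewed in $\ell_p(\Z)$. Put $T=\|F(u)-F(v)\|_p$, so that $T\ge\|h\|_p\ge1$. For $r\ge1$, H\"older's inequality and the identity in~\eqref{eq:Phi} give
$$\|h\|_1=\sum_{|j|\le r}|h(j)|+\sum_{|j|>r}|h(j)|\le(3r)^{1-1/p}\,T+r^{1-p}\,T^p.$$
The choice $r=T^{p/(p+1)}$ yields $\|h\|_1\le4T^{2p/(p+1)}$. Since $R\lesssim T^{1/\gamma}$, we obtain
$$d(u,v)\le5R+\|h\|_1\lesssim T^{1/\gamma}+T^{2p/(p+1)}.$$
Take $\gamma=\frac{p+1}{2p}$ if $p>1$, and let $\gamma\to1$ if $p=1$.
\end{proof}

\section{A general upper bound by chaining}\label{sec:upper}

The next theorem holds for arbitrary finitely generated groups $G$ and $H$. It assumes the Lipschitz condition on the whole wreath product, but compression only on the zero section.

\begin{thm}\label{thm:chain}
Let $F:G\wr H\to L_p$ be a Lipschitz map whose restriction to $(G\wr H)_0$ has compression $\alpha$. Let $a\in G\setminus\{e\}$ and $h_0,\dots,h_{n-1}\in H$. Define $Z_0=\{e\}$ and $Z_{k+1}=Z_k\cup h_kZ_k$. Then
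\begin{equation}\label{eq:chain}
(|a||Z_n|)^\alpha\lesssim2^{n/q}|a|+\sum_{k=0}^{n-1}2^{(n-k)/q}|h_k|,
\end{equation}
with a constant that does not depend on $n$, $a$ or the $h_k$.
\end{thm}

\begin{proof}
We may assume that $F$ is $1$-Lipschitz. For $0\le j<2^n$ with binary expansion $j=\sum_kj_k2^k$, put $z_j=h_{n-1}^{j_{n-1}}\cdots h_1^{j_1}h_0^{j_0}$. These points list $Z_n$, and $z_0=e$. Take the random lamps of Section~\ref{sec:prelim} for this list, and write $Y_j=F(f,z_j)$. For $0\le k\le n$ let
$$S_k=\sum_{i=0}^{2^{n-k}-1}\big(\E_{(i+1)2^k}-\E_{i2^k}\big)Y_{i2^k}.$$
In words, the lamps are revealed in blocks of length $2^k$, with the lamplighter placed at the first site of the current block. In particular $S_n=F(f,e)-\E F(f,e)$.

At the finest scale, $S_0=\sum_j(\E_{j+1}-\E_j)Y_j$. The points $(f,z_j)$ and $(f^{z_j},z_j)$ are at distance $|a|$, so each summand has norm at most $|a|$ by~\eqref{eq:flip}. Lemma~\ref{lem:mart} gives
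$$\E\|S_0\|_p\lesssim2^{n/q}|a|.$$
To compare consecutive scales, split each block of length $2^{k+1}$ into two halves. The terms from the first halves cancel, leaving
$$S_{k+1}-S_k=\sum_{\substack{0\le i<2^{n-k}\\ i\text{ odd}}}\big(\E_{(i+1)2^k}-\E_{i2^k}\big)\big(Y_{(i-1)2^k}-Y_{i2^k}\big).$$
For odd $i$ we have $z_{i2^k}=z_{(i-1)2^k}h_k$, and hence $\|Y_{(i-1)2^k}-Y_{i2^k}\|_p\le|h_k|$ for every $f$. The summands are therefore martingale differences of norm at most $2|h_k|$, and Lemma~\ref{lem:mart} gives
$$\E\|S_{k+1}-S_k\|_p\lesssim2^{(n-k)/q}|h_k|.$$
Adding these estimates bounds $\E\|S_n\|_p$ by a constant times the right side of~\eqref{eq:chain}. Now apply~\eqref{eq:spread}.
\end{proof}

\begin{cor}\label{cor:quadratic}
Suppose that $G$ is nontrivial and that balls of radius $r\ge1$ in $H$ have size $\gtrsim r^2$. If a Lipschitz map $G\wr H\to L_p$ has compression $\alpha$ on the zero section, then $\alpha\le\frac1q$. In particular $\alpha_p^*(G\wr H)\le\frac1q$.
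\end{cor}

\begin{proof}
Fix $n\ge1$ and choose the $h_k$ in turn. Since $|Z_k|\le2^k$, there is a ball around $e$ of radius $\lesssim\sqrt{n2^k}$ with at least $n|Z_k|$ points. Since $\sum_{h\in H}|Z_k\cap hZ_k|=|Z_k|^2$, some $h_k$ in this ball has $|Z_k\cap h_kZ_k|\le|Z_k|/n$. With these choices $|Z_n|\ge(2-\frac1n)^n\ge2^{n-1}$. Also $2^{-k/q}|h_k|\lesssim\sqrt n$, because $q\le2$. Taking $a$ to be a generator in~\eqref{eq:chain}, we get $2^{n\alpha}\lesssim n^{3/2}2^{n/q}$. Let $n\to\infty$.
\end{proof}

\section{The exponent of $\Z\wr\Z$}\label{sec:ZZ}

It remains to establish the first identity in~\eqref{eq:main2}. We prove the upper bound in a stronger form, for use in Section~\ref{sec:ext}.

\begin{thm}\label{thm:ZZ}
For $p\in[1,\infty)$ we have $\alpha_p^*(\Z\wr\Z)=\frac q{2q-1}$. Moreover, if a Lipschitz map $\Z\wr\Z\to L_p$ has compression $\alpha$ on the zero section, then $\alpha\le\frac q{2q-1}$.
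\end{thm}

\begin{proof}
Put $N=2^n$ and apply Theorem~\ref{thm:chain} with $h_k=2^k$ and $a=\lceil N^{1-1/q}\rceil$. Then $Z_n=\{0,\dots,N-1\}$, and each of the $n+1$ terms on the right side of~\eqref{eq:chain} is at most $2N$. Thus $N^{(2-1/q)\alpha}\lesssim(n+1)N$ for all $n$, and so $\alpha\le\frac q{2q-1}$.

The lower bound is from~\cite{NP08,Tes11}, and it follows quickly from Lemma~\ref{lem:Psi}. Assume that $p\le2$, and let $F(f,x)=\Psi(f,x)\oplus f$, which is Lipschitz. For distinct $u=(f,x)$ and $v=(g,y)$ put $T=\|F(u)-F(v)\|_p$. Then $T\gtrsim R^\gamma+\|f-g\|_p\ge1$. As $f-g$ is supported on at most $2R+1$ points, H\"older's inequality gives
$$d(u,v)\le5R+(2R+1)^{1-1/p}\|f-g\|_p\lesssim T^{1/\gamma}+T^{1+(1-1/p)/\gamma}\lesssim T^{(2-1/p)/\gamma}.$$
So $F$ has compression $\frac{\gamma p}{2p-1}$. Let $\gamma\to1$.
\end{proof}

\section{A consequence for Lipschitz extension}\label{sec:ext}

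The case $p=2$ of the following theorem is proved in~\cite{NP11} by constructing a Markov chain that stays near the zero section. Here it is immediate.

\begin{thm}
For every $p\in(1,\infty)$ there is a Lipschitz map $(\Z\wr\Z)_0\to L_p$ with no Lipschitz extension $\Z\wr\Z\to L_p$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:zero} provides a Lipschitz map with compression $\frac{q+1}{2q}$. If it had a Lipschitz extension, Theorem~\ref{thm:ZZ} would give $\frac{q+1}{2q}\le\frac q{2q-1}$, that is, $q\le1$.
\end{proof}

\begin{remark}
It is shown in~\cite{ACC26} that $\alpha_2^*((C_2\wr\Z^m)_0)=\frac{m+1}{2m}$, which exceeds $\frac12$. By Corollary~\ref{cor:quadratic}, Lipschitz extension into $L_2$ from the zero section therefore also fails for $C_2\wr\Z^m$ when $m\ge2$.
\end{remark}

\section{An open problem}

The restriction to $p>1$ in the last assertion of Theorem~\ref{thm:poly} is necessary, since $C_2\wr\Z^2$ has no bi-Lipschitz embedding into $L_1$~\cite{ACC26}. For $\Z\wr\Z$ our embedding needs $\gamma<1$, and the arguments above leave the endpoint undecided.

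\begin{ques}
Is $\alpha_p^*(\Z\wr\Z)$ attained when $1<p<\infty$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{ACC26} G.~Antonelli, E.~Caputo, N.~Cavallucci, L.~Nalon, A.~Naor, and P.~Wald. Planar lamplighter is not of negative type. arXiv:2608.16706, 2026.

\bibitem{AGS06} G.~N. Arzhantseva, V.~S. Guba, and M.~V. Sapir. Metrics on diagram groups and uniform embeddings in a Hilbert space. \emph{Comment. Math. Helv.}, 81:911--929, 2006.

\bibitem{ANP09} T.~Austin, A.~Naor, and Y.~Peres. The wreath product of $\Z$ with $\Z$ has Hilbert compression exponent $\frac23$. \emph{Proc. Amer. Math. Soc.}, 137:85--90, 2009.

\bibitem{BE65} B.~von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.}, 36:299--303, 1965.

\bibitem{Bal92} K.~Ball. Markov chains, Riesz transforms and Lipschitz maps. \emph{Geom. Funct. Anal.}, 2:137--172, 1992.

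\bibitem{Bas72} H.~Bass. The degree of polynomial growth of finitely generated nilpotent groups. \emph{Proc. London Math. Soc. (3)}, 25:603--614, 1972.

\bibitem{BMSZ22} F.~Baudier, P.~Motakis, Th.~Schlumprecht, and A.~Zs\'ak. Stochastic approximation of lamplighter metrics. \emph{Bull. Lond. Math. Soc.}, 54, 2022. arXiv:2003.06093.

\bibitem{BZ21} J.~Brieussel and T.~Zheng. Speed of random walks, isoperimetry and compression of finitely generated groups. \emph{Ann. of Math. (2)}, 193:1--105, 2021.

\bibitem{CSV12} Y.~Cornulier, Y.~Stalder, and A.~Valette. Proper actions of wreath products and generalizations. \emph{Trans. Amer. Math. Soc.}, 364:3159--3184, 2012.

\bibitem{CS93} T.~Coulhon and L.~Saloff-Coste. Isop\'erim\'etrie pour les groupes et les vari\'et\'es. \emph{Rev. Mat. Iberoamericana}, 9:293--314, 1993.

\bibitem{Enf69} P.~Enflo. On the nonexistence of uniform homeomorphisms between $L_p$-spaces. \emph{Ark. Mat.}, 8:103--105, 1969.

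\bibitem{GRR26} C.~Gartland, B.~Randrianantoanina, and N.~L. Randrianarivony. Nonlinear type and metric embeddings of lamplighter spaces. arXiv:2603.29011, 2026.

\bibitem{Gro81} M.~Gromov. Groups of polynomial growth and expanding maps. \emph{Publ. Math. IH\'ES}, 53:53--73, 1981.

\bibitem{GK04} E.~Guentner and J.~Kaminker. Exactness and uniform embeddability of discrete groups. \emph{J. London Math. Soc. (2)}, 70:703--718, 2004.

\bibitem{Li10} S.~Li. Compression bounds for wreath products. \emph{Proc. Amer. Math. Soc.}, 138:2701--2714, 2010.

\bibitem{NP08} A.~Naor and Y.~Peres. Embeddings of discrete groups and the speed of random walks. \emph{Int. Math. Res. Not.}, Art. ID rnn076, 2008.

\bibitem{NP11} A.~Naor and Y.~Peres. $L_p$ compression, traveling salesmen, and stable walks. \emph{Duke Math. J.}, 157:53--108, 2011. arXiv:0904.4728.

\bibitem{NPSS06} A.~Naor, Y.~Peres, O.~Schramm, and S.~Sheffield. Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces. \emph{Duke Math. J.}, 134:165--197, 2006.

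\bibitem{Pis75} G.~Pisier. Martingales with values in uniformly convex spaces. \emph{Israel J. Math.}, 20:326--350, 1975.

\bibitem{Ste97} J.~M. Steele. \emph{Probability theory and combinatorial optimization}. SIAM, Philadelphia, 1997.

\bibitem{Tes11} R.~Tessera. Asymptotic isoperimetry on groups and uniform embeddings into Banach spaces. \emph{Comment. Math. Helv.}, 86:499--535, 2011.

\end{thebibliography}

\end{document}
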